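\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\pt}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dist}{dist}

\newcommand{\mynewtheorem}[2]{\newtheorem{#1}{\indent #2}}
\mynewtheorem{lemma}{Lemma}
\mynewtheorem{proposition}{Proposition}
\mynewtheorem{theorem}{Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Leaper Embeddings to Second Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Let $p < q$ be relatively prime, and let $M(n)$ be the side of the largest square grid graph contained in the graph of the $(p, q)$-leaper on the $n \times n$ board. Beluhov proved that $M(n)$ is within a constant of $n$ when $p + q$ is odd, and within a constant of $n/2$ when $p + q$ is even. The constants depend on the leaper. We find the next term in both cases, with an error of $O(q)$. For large $n$, it is $-\min\{2pq, q^2 - p^2\}$ in the first case and an explicit periodic function of $n$ in the second one. When $p + q$ is odd and $q > (1 + \sqrt{2})p$, we also find the exact value of $M(n)$ for most large $n$, and for all large $n$ if $q$ is odd or $p = 1$. \end{abstract}

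\section{Introduction} \label{intro}

Fix two integers $0 < p < q$. The $(p, q)$-\emph{leaper} $L$ is the chess piece whose moves are the vectors $(\pm p, \pm q)$ and $(\pm q, \pm p)$. Its moves on the board $\{1, 2, \ldots, n\}^2$ are the edges of the \emph{leaper graph} $\mathcal{L}_n$. The \emph{grid graph} $\square_m$ is the Cartesian product of two paths with $m$ vertices each. We write $M(n)$ for the greatest $m$ such that $\mathcal{L}_n$ has a subgraph isomorphic to $\square_m$.

A common factor of $p$ and $q$ only rescales the problem, and so we take $\gcd(p, q) = 1$ throughout. Then $L$ is called \emph{free} if $p + q$ is odd and \emph{half-free} if $p + q$ is even.

The function $M$ was studied by Beluhov \cite{B}, following an exercise of Knuth \cite{K} which gives $M(n) \ge n - 2$ for the knight. The two main theorems of \cite{B} are that $M(n) = n + O_L(1)$ for free leapers and $M(n) = n/2 + O_L(1)$ for half-free ones. (A subscript $L$ allows the implied constant to depend on the leaper. Without it, the constant is absolute.)

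How large are these error terms? For a free leaper and $n \ge 2$, the arguments of \cite{B} place $n - M(n)$ somewhere between $1$ and $2pq + O(q)$. For a half-free leaper, they leave a window of order $q^2$ around $n/2$. We are not aware of any later improvement. Our aim is to identify the term hidden in each $O_L(1)$.

Let $s_0 = \min\{2pq, q^2 - p^2\}$. This is the shorter leg of the Pythagorean triangle generated by $p$ and $q$. For free leapers, we obtain an estimate which is valid on every board:

\begin{theorem} \label{tf} Let $L$ be free. Then, for all $n \ge 1$, \[M(n) = \begin{cases} n^2/(4s_0) + O(q) & \text{if } n \le 2s_0,\\ n - s_0 + O(q) & \text{if } n \ge 2s_0, \end{cases}\] where the error is at most $8q$ in absolute value. Moreover, for all sufficiently large $n$, \[\min\{2pq - q,\ q^2 - p^2 - 1\} \le n - M(n) \le s_0 + 6q.\] \end{theorem}

In particular, $n - M(n)$ eventually lies between $s_0/2$ and $7s_0$, for every free leaper. The theorem improves on the earlier bounds from both sides. For the $(100, 101)$-leaper, say, the construction of \cite{B} needs a board whose side exceeds that of the grid by $20200$, while the true loss on large boards is between $200$ and $807$.

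For half-free leapers, the second term oscillates with $n$. Let \[D(n) = \min\big\{pq,\ \dist\big(n, (q^2 - p^2)\mathbb{Z}\big)\big\}.\]

\begin{theorem} \label{thf} Let $L$ be half-free. Then $M(n) \le n/2 + p + q$ for all $n \ge 1$. Moreover, for all $n \ge 100q^5$, \[M(n) = \frac{n - D(n)}{2} + O(q),\] where the error is at most $14q$ in absolute value. \end{theorem}

Thus $n/2 - M(n)$ keeps moving back and forth between $O(q)$ and $s_0/4 + O(q)$.

For a wide range of free leapers, the error can be removed altogether. Let \[N = n - 2pq + q, \qquad \mu = p\left\lfloor \frac{N - 1}{p} \right\rfloor + 1, \qquad \nu = 2q\left\lfloor \frac{N - 1}{2q} \right\rfloor.\]

\begin{theorem} \label{te} Let $L$ be free with $2pq < q^2 - p^2$, and let $n$ be sufficiently large. Then $\mu \le M(n) \le \max\{\mu, \nu\}$. If $q$ is odd, then $M(n) = \max\{\mu, \nu\}$. \end{theorem}

The inequality $\nu > \mu$ requires that the remainder of $N - 1$ modulo $2q$ be at most $p - 3$. So, even when $q$ is even, we get the exact value for more than three quarters of all large $n$, and for all of them if $p = 1$. For example, $M(n) = n - q$ for the $(1, q)$-leaper with $q \ge 4$ even and $n$ large.

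Theorem \ref{te} also shows that the error in Theorem \ref{tf} has the best possible order. Taking $N \equiv 1$ and $N \equiv 0 \pmod{2pq}$, we see that $n - M(n)$ equals each of $2pq - q$ and $2pq - q + p - 1$ infinitely often. With $q = 3p + 1$, this rules out any estimate of the form $M(n) = n - c_L + o(q)$ in which $c_L$ is independent of $n$.

We build on the framework of \cite{B}: the factorisation of an embedding into two paths, the lattices of these paths, and two results on forced chords. Section \ref{init} recalls it and adds an area inequality. Sections \ref{const-i} and \ref{const-ii} contain the constructions for free and half-free leapers. The matching upper bounds are in Sections \ref{free} and \ref{half}. In Section \ref{exact} we prove Theorem \ref{te} and the lower bound on $n - M(n)$ in the last part of Theorem \ref{tf}. Section \ref{further} lists what remains open.

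\section{Initial Observations} \label{init}

Throughout, $\sigma = p + q$ and $n' = n + 2\sigma$. A \emph{path} is a self-avoiding path of $L$ in $\mathbb{Z}^2$. The \emph{width} $X(\alpha)$ of a path $\alpha$ is the difference between its greatest and least $x$-coordinates, and its \emph{height} $Y(\alpha)$ is the same for the $y$-coordinates. A set of points \emph{realises} a vector if that vector is the difference of two of its points, and \emph{misses} it otherwise. For a path, these terms refer to the vertex set.

\begin{lemma}[{\cite[Lemma 3]{B}}] \label{ab} We have $M(n) \ge m$ if and only if there are two paths $\alpha$ and $\beta$, with $m$ vertices each, such that no nonzero vector is realised by both of them, $X(\alpha) + X(\beta) \le n - 1$, and $Y(\alpha) + Y(\beta) \le n - 1$. \end{lemma}

The embedding itself consists of all sums of a vertex of $\alpha$ and a vertex of $\beta$.

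\begin{lemma}[{\cite[Propositions 1 and 2, discrete forms]{B}}] \label{chord} Let $\bfa$ and $\bfb$ be non-parallel, let $\alpha$ be a finite path with steps among $\pm\bfa$ and $\pm\bfb$, and let $\bfu, \bfv \in \mathbb{Z}\bfa + \mathbb{Z}\bfb$.

(a) If $\alpha$ misses $\bfu$, then it misses every nonzero integer multiple of $\bfu$.

(b) If $\bfu$ and $\bfv$ are non-parallel and $\alpha$ realises both $i\bfu + j\bfv$ and $k\bfu + \ell\bfv$, for some integers with $ijk\ell < 0$, then $\alpha$ realises $\bfu$ or $\bfv$. \end{lemma}

Part (a) is a form of the universal chord theorem for plane continua, which goes back to Hopf \cite{H}; see \cite{BDD} for an account in English.

Consider two paths as in Lemma \ref{ab}, with $m \ge 2$. If one of them is straight, then \begin{equation} \label{straight} m \le (n - 1)/q + 1. \end{equation} Otherwise, as they have no direction in common, each one uses exactly two of the four directions of $L$. Up to the order of the two paths, there are three \emph{types} of embedding: \[\begin{array}{c|c|c|c} \text{Type} & \text{One path} & \text{The other path} & s\\ \hline \text{I} & (p, q),\ (-p, q) & (q, p),\ (-q, p) & 2pq\\ \text{II} & (p, q),\ (q, p) & (-p, q),\ (-q, p) & q^2 - p^2\\ \text{III} & (p, q),\ (-q, p) & (q, p),\ (-p, q) & q^2 + p^2 \end{array}\]

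Let $\mathfrak{A}$ and $\mathfrak{B}$ be the lattices generated by the steps of $\alpha$ and $\beta$. Both have index $s$ in $\mathbb{Z}^2$, and $s \ge s_0$. In types I and II, a quarter turn exchanges the two pairs of directions.

Put $\mathfrak{H} = \mathfrak{A} \cap \mathfrak{B}$. We call the cosets of $\mathfrak{H}$ \emph{classes}. When $L$ is half-free, we also put $h = s/2$. The half-free part of the next lemma is noted in \cite{B}.

\begin{lemma} \label{lat} If $L$ is free, then $\mathfrak{H} = s\mathbb{Z}^2$, and each of $\mathfrak{A}$ and $\mathfrak{B}$ consists of $s$ classes. If $L$ is half-free, then $\mathfrak{H}$ is generated by $(h, h)$ and $(-h, h)$, and each of $\mathfrak{A}$ and $\mathfrak{B}$ consists of $h$ classes. \end{lemma}

\begin{myproof} The determinant of a vector of the proposed lattice and a move of $L$ is always divisible by $s$. By Cramer's rule, the proposed lattice is contained in $\mathfrak{H}$. Next, $\mathfrak{A} + \mathfrak{B}$ contains $(2, 0)$ and $(0, 2)$, and so its index in $\mathbb{Z}^2$ is $1$ in the free case and $2$ in the half-free case. Hence, $[\mathfrak{A} : \mathfrak{H}] = [\mathfrak{A} + \mathfrak{B} : \mathfrak{B}]$ equals $s$ or $h$, respectively. This is also the index in $\mathfrak{A}$ of the proposed lattice. \end{myproof}

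We will count vertices by measuring areas. Let $\pm\bfa$ and $\pm\bfb$ be the steps of $\alpha$. Replace each vertex $A$ with the parallelogram $\{A + \xi\bfa + \eta\bfb : 0 \le \xi, \eta < 1\}$, and call the union $\alpha^*$ the \emph{thickening} of $\alpha$. It has area $ms$, and it realises the same vectors of $\mathfrak{A}$ as $\alpha$ does. Define $\beta^*$ likewise, and let the bounding rectangles of $\alpha^*$ and $\beta^*$ measure $a_X \times a_Y$ and $b_X \times b_Y$. The widths of the two parallelograms add up to $2\sigma$, and so do their heights. Therefore, \begin{equation} \label{box} a_X + b_X \le n' \quad \text{and} \quad a_Y + b_Y \le n'. \end{equation}

\begin{lemma} \label{area} If $\alpha$ misses $\bfu = (x, y) \in \mathfrak{A}$, then $ms \le a_Xa_Y - (a_X - |x|)_+(a_Y - |y|)_+$, where $t_+ = \max\{t, 0\}$. The analogous statement holds for $\beta$. \end{lemma}

\begin{myproof} Let $R$ be the bounding rectangle of $\alpha^*$. From each point of $\alpha^*$, subtract $\bfu$ as many times as possible without leaving $R$. This is a piecewise translation of $\alpha^*$ into $R \setminus (R + \bfu)$, and it is injective by Lemma \ref{chord}(a). Now compare areas. \end{myproof}

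\section{Constructions I} \label{const-i}

We begin with a system of coordinates. It splits a lattice into translates of one staircase, a familiar device in the study of Hamiltonian paths in circulant graphs (compare \cite{CW}).

Let $\bfa$ and $\bfb$ be two non-parallel moves, and let $(\bfc_t)_{t \in \mathbb{Z}}$ be a sequence with terms in $\{\bfa, \bfb\}$. Define \[Z_0 = (0, 0), \qquad Z_{t + 1} = Z_t + \bfc_t, \qquad \pt{k, t} = Z_t + k(\bfa - \bfb).\] Each lattice point $i\bfa + j\bfb$ equals $\pt{k, t}$ for a unique pair of integers $k$ and $t$, with $t = i + j$. We call $k$ its \emph{level} and $t$ its \emph{position}. Consecutive positions on one level are a move apart. Neighbouring levels are also joined by moves, which we call \emph{rungs}: \begin{equation} \label{rung} \pt{k, t + 1} \sim \pt{k + 1, t} \ \text{ if } \bfc_t = \bfa; \qquad \pt{k, t} \sim \pt{k + 1, t + 1} \ \text{ if } \bfc_t = \bfb. \end{equation}

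The paths of \cite{B} fill a long strip by crossing it many times. The paths of the next lemma run back and forth along its whole length instead.

\begin{lemma} \label{snake} Let $k$ be a positive integer and let $W \ge 6q$.

(a) There is a path with steps among $\pm(p, q)$ and $\pm(-p, q)$, of width at most $W$ and height at most $(2k - 1)q$, with $k\lfloor W/p \rfloor + 1$ vertices.

(b) There is a path with steps among $\pm(p, q)$ and $\pm(q, p)$, of width at most $W$ and height less than $k\sigma$, with at least $k(W - 6q)/(q - p)$ vertices. \end{lemma}

\begin{myproof} (a) Let $c = \lfloor W/p \rfloor$. For $0 \le j < k$, let strand $j$ consist of the points $(ip, (2j + (i \bmod 2))q)$ with $0 \le i \le c$. Traverse the strands in order, alternately rightwards and leftwards. At each turn, consider the two extreme values of $i$ at that end. Leave strand $j$ at the odd one and enter strand $j + 1$ at the even one. This is a legal step, and it skips one point. So we visit $k(c + 1) - (k - 1) = kc + 1$ points.

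(b) Let $d = q - p$, $\bfa = (q, p)$, and $\bfb = (-p, -q)$, so that $\bfa - \bfb = (\sigma, \sigma)$. Let $y_t \in [0, \sigma)$ be the remainder of $pt$ modulo $\sigma$, and take $Z_t = (dt + y_t, y_t)$. Since $y_{t + 1} - y_t$ is $p$ or $-q$, indeed $Z_{t + 1} - Z_t \in \{\bfa, \bfb\}$. The coordinates of $\pt{j, t}$ satisfy \[j\sigma \le y < (j + 1)\sigma \quad \text{and} \quad dt + j\sigma \le x < dt + (j + 1)\sigma.\] Thus $0 \le x \le W$ whenever $\ell_j \le t \le r_j$, where $\ell_j = \lceil -j\sigma/d \rceil$ and $r_j = \lfloor (W - (j + 1)\sigma)/d \rfloor$. Both bounds are non-increasing in $j$, and \[r_{j + 1} - \ell_{j - 1} - 1 > (W - 3\sigma)/d - 3 = (W - 6q)/d \ge 0.\]

Start from $\pt{0, 0}$ and traverse levels $0$, $1$, $\ldots$, $k - 1$, with $t$ alternately increasing and decreasing. Pass from level $j$ to level $j + 1$ by the rung between positions $r_{j + 1} - 1$ and $r_{j + 1}$ if $j$ is even, and by the rung between positions $\ell_j$ and $\ell_j + 1$ if $j$ is odd. On the last level, continue to the end of $[\ell_{k - 1}, r_{k - 1}]$. On level $j$, this path stays within $[\ell_j, r_j]$ and visits all positions from $\ell_{j - 1} + 1$ to $r_{j + 1} - 1$. The last display gives the required count. \end{myproof}

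Define \[F_s(n) = \max_{0 \le \theta \le 1} \theta(n - \theta s) = \begin{cases} n^2/(4s) & \text{if } 0 \le n \le 2s,\\ n - s & \text{if } n \ge 2s. \end{cases}\] The first expression shows that $F_s(n)$ is non-increasing in $s$, and that $F_s(n + t) \le F_s(n) + t$ for $t \ge 0$.

\begin{proposition} \label{lf} Let $L$ be free. Then $M(n) \ge F_{s_0}(n) - 8q$ for all $n$, and $M(n) \ge n - s_0 - 6q$ for $n \ge 2s_0$. \end{proposition}

\begin{myproof} Work in whichever one of types I and II has $s = s_0$. Let $g = 2q$ in type I and $g = \sigma$ in type II, so that $g$ divides $s$. Choose $1 \le k \le s/g$ and set $\theta = kg/s$. We claim that \[M(n) \ge \theta(n - \theta s - 6q).\]

This is trivial unless $W = n - kg$ is at least $6q$. In that case, Lemma \ref{snake} gives a path $\alpha$ with width at most $W$, height at most $kg - 1$, and at least $\theta(W - 6q)$ vertices. Let $\beta$ be its image under a quarter turn. A vector realised by both paths lies in $s\mathbb{Z}^2$, and both of its coordinates are less than $s$ in absolute value. So it is zero, and Lemma \ref{ab} proves the claim.

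If $n \ge 2s$, take $\theta = 1$. Otherwise, take $k = \lceil n/(2g) \rceil$. Then $0 \le \theta s - n/2 < g$, and so $\theta(n - \theta s) \ge n^2/(4s) - g^2/s \ge n^2/(4s) - 2q$. \end{myproof}

\section{Constructions II} \label{const-ii}

In this section $L$ is half-free. The two terms in the definition of $D(n)$ come from two different constructions.

The first one is due to Beluhov \cite[Section 5]{B}, and we recall it briefly. It is of type I, so $h = pq$. Write $(i, j)$ for the point $(iq, jp)$. The path $\alpha$ zigzags up columns $0$ and $1$ from $(0, 0)$ to $(1, q - 2)$, steps to $(2, q - 1)$, zigzags down columns $2$ and $3$ to $(3, -1)$, and steps to $(4, 0)$. After $k$ repetitions, it has $2kq + 1$ vertices, width $4kq$, and height $h$. On its top row $i \equiv 2 \pmod 4$, and on its bottom row $i \equiv 3 \pmod 4$. Since $p$ is odd, $\alpha$ misses one of the two vectors which in ordinary coordinates are $(\pm h, h)$. Its image $\beta$ under a quarter turn misses the other one. By Lemmas \ref{ab} and \ref{lat}, $M(4kq + pq + 1) \ge 2kq + 1$. Consequently, \begin{equation} \label{old} M(n) \ge (n - pq)/2 - 2q. \end{equation}

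The second construction is new. It is of type II, so $h = (q^2 - p^2)/2$. The path $\alpha$ consists of dense blocks of width about $h$, joined by thin threads which are also of width about $h$. We gain whenever $\alpha$ can both begin and end with a complete block. To measure the gain, let $f(W)$ be the total length of \[[0, W] \cap \bigcup_{j \ge 0} [2hj, 2hj + h].\] The function $f$ is non-decreasing and $1$-Lipschitz, and $f(2hj + t) = hj + \min\{t, h\}$ for $0 \le t \le 2h$. It follows that \begin{equation} \label{saw} f(n - h) = \big(n - \dist(n, 2h\mathbb{Z})\big)/2 \quad \text{for all real } n \ge h. \end{equation}

\begin{lemma} \label{block} Let $p \ge 3$, $h = (q^2 - p^2)/2$, and $W \ge 12q$. There is a path with steps among $\pm(p, q)$ and $\pm(q, p)$, of width at most $W$ and height at most $hq$, which has at least $f(W) - 12q$ vertices and realises no vectors of $\mathfrak{H}$ except for multiples of $(2h, 0)$. \end{lemma}

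\begin{myproof} Let $\bfa = (p, q)$, $\bfb = (-q, -p)$, and $\delta = (q - p)/2$, so that $h = \delta\sigma$. We take $(\bfc_t)$ to have period $\sigma$, with \[\bfc_0\bfc_1 \ldots \bfc_{\sigma - 1} = \bfa\bfa\ \bfa\bfb\ \ldots\ \bfb\bfb,\] where the dots on the right stand for $(q - 3)/2$ pairs $\bfa\bfa$ and $(p - 3)/2$ pairs $\bfb\bfb$. We order these pairs greedily. While both kinds are available, we use $\bfa\bfa$ if the $x$-coordinate of the current point $Z_t$ is negative, and $\bfb\bfb$ otherwise. This coordinate starts from $3p - q$ at $t = 4$ and stays in $[-2q, 2q]$. Once one kind runs out, it moves monotonically to its value $2q$ at $t = \sigma - 2$.

One period adds up to $q\bfa + p\bfb = (0, 2h)$. Therefore, for all $k$ and $t$, \begin{equation} \label{level} \text{the $x$-coordinate of } \pt{k, t} \text{ is within } 3q \text{ of } k\sigma. \end{equation} Furthermore, $\pt{k + \delta, t} = \pt{k, t} + (h, h)$ and $\pt{k, t + \sigma} = \pt{k, t} + (0, 2h)$. These two vectors generate $\mathfrak{H}$. So two points are in the same class if and only if their levels agree modulo $\delta$ and their positions agree modulo $\sigma$.

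We will build a path from $\pt{0, 1}$ to $\pt{2\delta, 1 - \sigma} = \pt{0, 1} + (2h, 0)$ which, apart from its last vertex, meets every class of $\mathfrak{A}$ exactly once. By \eqref{rung}, a step to the next level can change the position in any of the ways \[-2 \to -1, \qquad -1 \to 0, \qquad 1 \to 0, \qquad 2 \to 1,\] or their shifts by multiples of $\sigma$. Write $\delta = r + \varepsilon$ with $r$ even and $\varepsilon \in \{1, 2\}$. There are four stages, of which the first and third are empty if $r = 0$.

\smallskip

\emph{Stage 1}. For $k = 0$, $2$, $\ldots$, $r - 2$, go along level $k$ from $\pt{k, 1}$ to $\pt{k, \sigma - 2}$, step to $\pt{k + 1, \sigma - 1}$, go along level $k + 1$ to $\pt{k + 1, 2}$, and step to $\pt{k + 2, 1}$. We arrive at $\pt{r, 1}$.

\emph{Stage 2}. If $\varepsilon = 1$, step directly to $\pt{\delta, 0}$. If $\varepsilon = 2$, go there by way of $\pt{r, 2}$ and $\pt{r + 1, 1}$.

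\emph{Stage 3}. For $k = \delta$, $\delta + 2$, $\ldots$, $\delta + r - 2$, follow \[\pt{k, 0},\ \pt{k, -1},\ \pt{k + 1, 0},\ \pt{k + 1, 1},\ \pt{k + 2, 0}.\] We arrive at $\pt{e, 0}$, where $e = \delta + r$.

\emph{Stage 4}. If $\varepsilon = 1$, go along level $e$ to $\pt{e, 2 - \sigma}$ and step to $\pt{2\delta, 1 - \sigma}$. If $\varepsilon = 2$, then for $t = 0$, $-2$, $\ldots$, $4 - \sigma$ in turn follow \[\begin{aligned} &\pt{e, t},\ \pt{e, t - 1},\ \pt{e + 1, t},\ \pt{e + 1, t - 1} && \text{if } \bfc_{t - 1} = \bfb;\\ &\pt{e + 1, t},\ \pt{e + 1, t - 1},\ \pt{e, t},\ \pt{e, t - 1} && \text{if } \bfc_{t - 1} = \bfa. \end{aligned}\] Each quadruple is a path by \eqref{rung}, and the first one begins at $\pt{e, 0}$ because $\bfc_{-1} = \bfb$. For $t > 4 - \sigma$ we have $\bfc_{t - 2} = \bfc_{t - 1}$. So the last vertex of the quadruple is adjacent to both of $\pt{e, t - 2}$ and $\pt{e + 1, t - 2}$, and we can go on to the next quadruple. The final one ends at $\pt{e + 1, 3 - \sigma}$ because $\bfc_3 = \bfb$. From there, step to $\pt{e + 1, 2 - \sigma}$ and then to $\pt{2\delta, 1 - \sigma}$.

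\smallskip

Modulo $\sigma$, the positions we have visited are as follows. \[\begin{array}{l|c|c} & \text{Level } k & \text{Level } k + \delta\\ \hline k < r \text{ even} & \text{all but } -1, 0 & -1, 0\\ k < r \text{ odd} & \text{all but } 0, 1 & 0, 1\\ k = r,\ \varepsilon = 2 & 1, 2 & \text{all but } 1, 2\\ k = \delta - 1 & 1 & \text{all but } 1 \end{array}\] No residue is repeated on any level, and so each class is met exactly once. Hence, the translates of our path by $(2hj, 0)$, for $j \ge 0$, join up into an infinite path whose only differences in $\mathfrak{H}$ are multiples of $(2h, 0)$. Its $y$-coordinate repeats every $h$ steps, so its height is at most $hq$.

Let $K = \lfloor (W - 6q)/\sigma \rfloor$, and stop the infinite path just before it first reaches level $K$. By \eqref{level}, the width is at most $W$. Write $K = 2\delta j + \kappa$ with $0 \le \kappa < 2\delta$. We have kept $j$ complete periods and at least $\min\{\kappa, r\}$ further levels of Stage 1. So the number of vertices is at least \[hj + (\sigma - 2)\min\{\kappa, r\} \ge hj + \sigma\min\{\kappa, \delta\} - 2\sigma - 2\delta \ge f(K\sigma) - 4q.\] Since $K\sigma \ge W - 8q$, this is at least $f(W) - 12q$. \end{myproof}

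\begin{proposition} \label{lhf} Let $L$ be half-free and $n \ge 100q^5$. Then $M(n) \ge (n - D(n))/2 - 14q$. \end{proposition}

\begin{myproof} If $p = 1$ or $D(n) = pq$, this follows from \eqref{old}. Otherwise, keep $h$ and $\delta$ as in the last proof, so that $D(n) = \dist(n, 2h\mathbb{Z})$. Take $\alpha$ from Lemma \ref{block} with $W = n - h - \sigma$. By \eqref{saw}, it has at least $(n - D(n))/2 - 14q$ vertices.

Take the path of Lemma \ref{snake}(b) with $k = \delta + 1$ and $W = n - 1 - hq$, and let $\beta$ be its image under a quarter turn. Then $\beta$ has at least \[\frac{\delta + 1}{2\delta}(n - 1 - hq - 6q) \ge \frac{n}{2}\] vertices, since $n \ge (\delta + 1)(1 + hq + 6q)$. The width of $\beta$ is less than $h + \sigma \le 2h$, and so it misses all nonzero multiples of $(2h, 0)$. Thus no nonzero vector is realised by both paths. Their widths add up to at most $n - 1$, as do their heights, and Lemma \ref{ab} applies. \end{myproof}

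\section{The Upper Bound for Free Leapers} \label{free}

Together with Proposition \ref{lf}, the next result proves the first assertion of Theorem \ref{tf}.

\begin{proposition} \label{uf} Let $L$ be free. Then $M(n) \le F_{s_0}(n) + 2\sigma$ for all $n$. \end{proposition}

\begin{myproof} Take $\alpha$ and $\beta$ as in Lemma \ref{ab}. Setting $\theta = 1/q$ gives $F_{s_0}(n) \ge n/q - 1$, and so \eqref{straight} settles the case of a straight path. Otherwise, it is enough to show that $m \le F_s(n')$. Each of the vectors $(s, 0)$ and $(0, s)$ is missed by at least one path. After renaming the paths, we are in one of two cases.

\smallskip

\emph{Case 1}. The path $\alpha$ misses $(0, s)$ and $\beta$ misses $(s, 0)$. By Lemma \ref{area}, \[m \le a_X\theta_1 \quad \text{and} \quad m \le b_Y\theta_2, \quad \text{where } \theta_1 = \min\{a_Y/s, 1\} \text{ and } \theta_2 = \min\{b_X/s, 1\}.\] By \eqref{box}, $a_X \le n' - \theta_2s$ and $b_Y \le n' - \theta_1s$. Multiplying, we get \[m^2 \le \theta_1(n' - \theta_1s) \cdot \theta_2(n' - \theta_2s) \le F_s(n')^2.\]

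\emph{Case 2}. The path $\alpha$ misses both vectors. If $n' \le 2s$, we only need the trivial bound $(ms)^2 \le a_Xa_Yb_Xb_Y \le (n'/2)^4$. So let $n' \ge 2s$, and suppose that $m > n' - s$. Lemma \ref{area} gives $a_X \ge m$ and $a_Y \ge m$. By \eqref{box}, both $b_X$ and $b_Y$ are less than $s$. Then $m \le b_Xb_Y/s < s \le n' - s$, a contradiction. \end{myproof}

\section{The Upper Bound for Half-Free Leapers} \label{half}

Theorem \ref{thf} follows from Proposition \ref{lhf} and the next result.

\begin{proposition} \label{uhf} Let $L$ be half-free. Then $M(n) \le n/2 + \sigma$ for all $n$, and $M(n) \le (n - D(n))/2 + 2\sigma + 1$ for $n \ge 100q^5$. \end{proposition}

The division into two cases below, and the use of Lemma \ref{chord}(b) in the second one, follow \cite[Section 6]{B}. We add sharper counts in both cases, and a parity argument which shows that the gain of Lemma \ref{block} is not available in types I and III.

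\begin{myproof} Take $\alpha$ and $\beta$ as in Lemma \ref{ab}. Since $q \ge 3$, both claims follow from \eqref{straight} if one path is straight. So suppose that neither one is.

In all three types, $h < q^2$ and $D(n) \le h$. Indeed, $pq \le h$ in types I and III, while $\dist(n, (q^2 - p^2)\mathbb{Z}) \le h$ in type II. So, when proving the second claim, we may assume that \begin{equation} \label{big} n \ge 100q^5 \quad \text{and} \quad 2m > n - h. \end{equation}

\emph{Case 1}. One path misses $(h, h)$ and the other one misses $(-h, h)$.

Lemma \ref{area} gives $2hm \le a_Xa_Y - (a_X - h)_+(a_Y - h)_+$. The right-hand side is always at most $h(a_X + a_Y)$. Adding the same inequality for $\beta$ and using \eqref{box}, we get $m \le n'/2$, which is the first claim.

Under \eqref{big}, we have $a_Xa_Y \ge 2hm > h^2$, and so at least one of $a_X$ and $a_Y$ exceeds $h$. Then the right-hand side is at most $a_Xa_Y - (a_X - h)(a_Y - h) = h(a_X + a_Y - h)$. The same goes for $\beta$, and so $m \le (n' - h)/2 \le (n - D(n))/2 + \sigma$.

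\smallskip

\emph{Case 2}. One path, say $\alpha$, misses both $(h, h)$ and $(-h, h)$.

The vectors of $\mathfrak{H}$ are \[(ih, jh) = \tfrac{j + i}{2}(h, h) + \tfrac{j - i}{2}(-h, h), \qquad i \equiv j \pmod 2.\] If $\alpha$ realises a nonzero one with $|i| \le 1$, then $|j| \ge 2$, and the two coefficients have a positive product. If it realises a nonzero one with $|j| \le 1$, then the product is negative. By Lemma \ref{chord}(b), these cannot both happen. Reflect both paths in the line $x = y$ if necessary; this preserves the type. We may then assume that \begin{equation} \label{apart} \text{distinct vertices of $\alpha$ in the same class have $x$-coordinates at least $2h$ apart.} \end{equation}

Define $f$ as in Section \ref{const-ii}, using the present value of $h$. We claim that a set $S$ of vertices of $\alpha$ whose thickening $S^*$ has width $a$ satisfies \begin{equation} \label{count} |S| \le f(a). \end{equation} Indeed, translate $S^*$ into the strip $0 \le x \le a$. The rectangle $[0, h) \times [0, 2h)$ is a fundamental domain of $\mathfrak{H}$. For a point $(x, y)$ in it, \eqref{apart} shows that the number of points of $S^*$ in $(x, y) + \mathfrak{H}$ is at most the number of integers $j \ge 0$ with $x + 2hj \le a$. Integrating over the rectangle, we obtain $2h|S| \le 2hf(a)$.

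In particular, $m \le f(a_X) \le (a_X + h)/2$. On the other hand, the area of $\beta^*$ gives $b_X \ge 2hm/n'$. If $m > n'/2$, then $b_X > h$, so $a_X < n' - h$, and so $m < n'/2$. This contradiction proves the first claim.

From now on, assume \eqref{big}. Then $b_X > h(n - h)/n' > h - 1$, and so \[m \le f(n' - h + 1) \le f(n - h) + 2\sigma + 1.\] In type II, the second claim now follows from \eqref{saw}.

It remains to rule out types I and III, where $h$ is odd. Translate $\alpha$ so that its $x$-coordinates lie in $[0, n - 1]$. Say that a vertex with first coordinate $x$ \emph{covers} the interval $[x, x + 2h)$. By \eqref{apart}, the vertices in one class cover disjoint intervals. For each of the $h$ classes, call the maximal subintervals of $[0, n + 2h)$ which it leaves uncovered its \emph{gaps}.

The total length of all gaps of all classes is $h(n + 2h) - 2hm < 3h^2$. A gap between two covered intervals has length a positive multiple of $h$, and each class has at most two other gaps. So there are fewer than $5h$ gaps altogether. Deleting them from $[0, n + 2h)$ leaves at most $5h$ intervals, with integer endpoints and total length more than $n - 3h^2$. Let $\ell = 6q + 2$. Since $n \ge 100q^5 > (10\ell + 3)h^2$, some interval $J = [z, z + 2h\ell)$, with $z$ an integer, is disjoint from all gaps.

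Consider the vertices of $\alpha$ with $x \in J$. Every class contains exactly $\ell$ of them, with $x$-coordinates spaced $2h$ apart, and hence all of one parity. The number $h$ of classes is odd. So the numbers of such vertices with even $x$ and with odd $x$ differ by at least $\ell$.

However, every move of $L$ changes the parity of $x$. So this difference is at most the number of maximal subpaths of $\alpha$ with $x \in J$. Each of these subpaths begins either at the first vertex of $\alpha$, or with $x$ among the first $q$ or the last $q$ integers of $J$. By \eqref{count}, any $q$ consecutive values of $x$ account for at most $f(3q) \le 3q$ vertices. So there are at most $6q + 1 < \ell$ subpaths, a contradiction. \end{myproof}

\section{Exact Values} \label{exact}

We return to free leapers. First we need to know how much a path loses when it turns around in a narrow strip. This is a question about the $(1, 1)$-leaper, of a kind familiar from chessboard puzzles, and we include a proof for completeness.

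\begin{lemma} \label{fers} Let $P$ and $c \ge 8P^2$ be positive integers. A self-avoiding path with steps $(\pm 1, \pm 1)$ which is confined to $2P$ consecutive rows and $c$ consecutive columns of $\mathbb{Z}^2$ has at most $(c - 1)P + 1$ vertices. \end{lemma}

\begin{myproof} Only the points of one colour are available to the path, and there are $P$ of them in each column. Let the \emph{defect} of such a point be $2$ minus its degree in the path, so that unvisited points have defect $2$. If the path has $m$ vertices, the total defect is $2(cP - m + 1)$. We must show that it is at least $2P$.

Suppose not. Then in some block of $4P$ consecutive columns all degrees equal $2$. Number the rows from $0$ to $2P - 1$. By induction on $j$, a point of the block in row $j$, at distance at least $j + 1$ from the two outer columns of the block, uses both of its upward edges if $j$ is even and neither one if $j$ is odd. So exactly $P$ edges of the path cross the line between the two middle columns of the block.

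Add up the degrees on the left of this line, with signs alternating from column to column. All edges cancel except for those which cross the line, and so the result is $\pm P$. The degrees in each column add up to $2P$ minus its defect. So the alternating sum of the defects is congruent to $P$ modulo $2P$, and the total defect on the left is at least $P$. The same holds on the right, a contradiction. \end{myproof}

\begin{proposition} \label{ue} Let $L$ be free. Then, for all sufficiently large $n$, \[M(n) \le \max\{n - (q^2 - p^2) + 1,\ N - q + p,\ \mu,\ \nu\}.\] \end{proposition}

\begin{myproof} Take $\alpha$ and $\beta$ as in Lemma \ref{ab} with $m = M(n) = n + O_L(1)$. By \eqref{straight}, neither path is straight. Case 2 of the proof of Proposition \ref{uf} cannot occur, since $a_X, a_Y \ge m$ would make $b_X$, $b_Y$, and therefore $m$ bounded. So we may assume that $\alpha$ misses $(0, s)$ and $\beta$ misses $(s, 0)$. By Lemma \ref{area}, both $X(\alpha)$ and $Y(\beta)$ are $n + O_L(1)$.

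By Lemma \ref{chord}(a), the vertices of $\alpha$ in one class have distinct $x$-coordinates, and so there are at most $n/s + 1$ of them. Since $m = n + O_L(1)$, the path $\alpha$ must meet all $s$ classes available to it. So must $\beta$.

In types II and III, each of $\mathfrak{A}$ and $\mathfrak{B}$ has vectors with every integer $x$-coordinate. Thus the vertical vectors of $\mathfrak{A}$ are the multiples of $(0, s)$, and $m \le X(\alpha) + 1$. Also, the $x$-coordinates of $\beta$ take all residues modulo $s$, and so $X(\beta) \ge s - 1$. Therefore $m \le n - s + 1 \le n - (q^2 - p^2) + 1$.

In type I, let the steps of $\alpha$ be $(\pm P, \pm Q)$, where $\{P, Q\} = \{p, q\}$. The $y$-coordinates of $\alpha$ differ by multiples of $Q$ and take $2P$ residues modulo $s$. So $Y(\alpha)$ is a multiple of $Q$ which is at least $(2P - 1)Q$. The same is true of $X(\beta)$. Let $c = X(\alpha)/P + 1$ be the number of columns occupied by $\alpha$.

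\smallskip

\emph{Case 1}. One of $Y(\alpha)$ and $X(\beta)$ equals $(2P - 1)Q$. By reflecting in the line $x = y$ and renaming the paths, we may assume that $Y(\alpha)$ does. After scaling the axes, Lemma \ref{fers} gives $m \le X(\alpha) + 1$. Here $X(\alpha)$ is a multiple of $P$ which does not exceed $n - 1 - (2P - 1)Q$. So $m \le \mu$ if $P = p$, and $m \le N - q + p$ if $P = q$.

\smallskip

\emph{Case 2}. Both $Y(\alpha)$ and $X(\beta)$ are at least $2pq$. Then $(c - 1)P \le N - 1 - q$. The $y$-coordinates of $\alpha$ in one column agree modulo $2Q$ and are distinct modulo $2PQ$, so there are at most $P$ of them. Thus $m \le cP \le N - 1 - q + P$, which suffices if $P = p$. If $P = q$ and $c$ is even, then $cq$ is a multiple of $2q$ not exceeding $N - 1$, and so $m \le \nu$. Finally, let $c$ be odd. Every second vertex of $\alpha$ lies in one of the $(c - 1)/2$ even-numbered columns, and so $m \le (c - 1)P + 1 \le N - q$. \end{myproof}

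The last three terms in Proposition \ref{ue} are at most $N$. So $n - M(n) \ge \min\{2pq - q, q^2 - p^2 - 1\}$ for large $n$, which completes the proof of Theorem \ref{tf}.

\begin{myproof}[Proof of Theorem \ref{te}] The assumption $2pq < q^2 - p^2$ implies $q > 2p$. So the first two terms in Proposition \ref{ue} are at most $N - p < \mu$, and the upper bound follows.

For $M(n) \ge \mu$, take $\alpha$ from Lemma \ref{snake}(a) with $k = p$ and $W = N - 1$, and let $\beta$ be its image under a quarter turn. Then $\alpha$ has $\mu$ vertices, and $X(\alpha) + Y(\alpha) \le N - 1 + (2p - 1)q = n - 1$. Since $Y(\alpha) = X(\beta) < 2pq$, no nonzero vector of $2pq\mathbb{Z}^2$ is realised by both paths.

Now let $q$ be odd, so that $p$ is even. For $M(n) \ge \nu$, we use the free-leaper path of \cite[Section 5]{B} with its last vertex deleted. Write $(i, j)$ for the point $(iq, jp)$. This path zigzags up columns $0$ and $1$ from $(0, 0)$ to $(1, 2q - 1)$, steps to $(2, 2q)$, zigzags down columns $2$ and $3$ to $(3, 1)$, steps to $(4, 0)$, and repeats. More generally, we may cut it after any even number of columns, and we let $\alpha$ be its part in the first $\nu/q$ columns. Then $\alpha$ has $\nu$ vertices, and $X(\alpha) + Y(\alpha) \le \nu - q + 2pq \le n - 1$.

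A non-horizontal vector of $2pq\mathbb{Z}^2$ realised by $\alpha$ would join row $0$, where $i \equiv 0 \pmod 4$, to row $2q$, where $i \equiv 2 \pmod 4$. But such a vector changes $i$ by a multiple of $2p$, which is divisible by $4$. So $\alpha$ realises only horizontal vectors of $2pq\mathbb{Z}^2$, and its image under a quarter turn realises only vertical ones. Lemma \ref{ab} now gives $M(n) \ge \nu$. \end{myproof}

\section{Further Work} \label{further}

Theorem \ref{te} leaves two kinds of free leapers without a complete formula for large $n$. When $2pq < q^2 - p^2$ and $q$ is even, $M(n)$ is undetermined for those $n$ with $\nu > \mu$, though our two bounds then differ by less than $p$. When $q^2 - p^2 < 2pq$, an exact answer seems to call for an analogue of Lemma \ref{fers} in type II. How many points must such a path lose at the two ends of a long strip?

For half-free leapers, the threshold $100q^5$ comes from the parity argument of Section \ref{half}, which needs a long board in order to take effect. Do paths made of blocks and threads in types I and III beat the formula of Theorem \ref{thf} on smaller boards? It would be interesting to have one estimate with error $O(q)$ for all $n$, as we do in the free case.

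\begin{thebibliography}{9}

\bibitem{B} Nikolai Beluhov, \emph{Leaper Embeddings}, 2025, arXiv:2503.18700.

\bibitem{BDD} Keith Burns, Orit Davidovich, and Diana Davis, \emph{Average Pace and Horizontal Chords}, 2015, arXiv:1507.00871.

\bibitem{CW} Stephen Curran and David Witte, \emph{Hamilton Paths in Cartesian Products of Directed Cycles}, Annals of Discrete Mathematics 27 (1985), 35--74.

\bibitem{H} Heinz Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Commentarii Mathematici Helvetici 9 (1937), 303--319.

\bibitem{K} Donald Knuth, \emph{The Art of Computer Programming}, Volume 4, Fascicle 7: \emph{Constraint Satisfaction}. Exercise 205, as cited in \cite{B}.

\end{thebibliography}

\end{document}
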